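# A short proof of the Ayyer–Linusson correlation formula and of Lam's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ayyer and Linusson computed the nearest-neighbour correlations of the multispecies TASEP on a ring by enumerating multiline queues. They deduced Lam's conjecture on reduced random walks and $n$-cores. We give a short, self-contained proof with no enumeration. Lam's conjecture and the formula for descents use only the fact that the one-species TASEP has a uniform stationary law. The formula for ascents follows from an independence argument, which also proves three conjectures of Ayyer and Linusson.

## 1. Introduction

Fix $n\ge2$ and write a word on the ring $\mathbb Z/n\mathbb Z$. In the *TASEP*, each bond $(x,x+1)$ has an independent rate-one clock. When it rings, the two letters on the bond are sorted into increasing order. Thus smaller letters overtake larger ones by moving left.

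Let $w$ have the stationary law of this process on permutations of $1,\dots,n$, and put
$$E_{i,j}=\mathbb P(w_1=i,\ w_2=j).$$
The following are the main results of Ayyer and Linusson [AL]. We use the numbering of the arXiv version.

**Theorem 1** ([AL, Theorem 4.2]). *For $1\le i<j\le n$,*
$$E_{j,i}=\frac{2(j-i)}{n^2(n-1)},\qquad E_{i,j}=\frac1{n^2}+\mathbf 1_{\{j=i+1\}}\,\frac{i(n-i)}{n^2(n-1)} .$$

The 2014 preprint misprints $i(n-i)$ as $j(n-j)$. Its Table 1 and the restatement in [Pa] agree with the formula above.

The *reduced random walk in the fundamental chamber* moves on the alcoves of the arrangement $\{z_i-z_j\in\mathbb Z\}$ in $\mathbb R^n/\mathbb R(1,\dots,1)$. It starts at the alcove $z_1>\dots>z_n>z_1-1$. Each step crosses a uniformly chosen wall, subject to staying in the chamber $z_1>\dots>z_n$ and never crossing a hyperplane twice.

The *random $n$-core* starts from the empty partition. Each step chooses a uniform residue modulo $n$ and adds all addable boxes whose content has that residue.

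**Theorem 2** (Lam's conjecture; [AL, Theorems 3.1 and 3.2]). *The following hold almost surely.*

*(a) The walk has limiting direction*
$$\psi=\Big(2\tbinom{n+1}3\Big)^{-1/2}\sum_{k=1}^n(n+1-2k)\,e_k .$$

*(b) The boundary of the $n$-core, scaled to enclose area $1$, converges uniformly to the polygonal line with vertices $\gamma\big(\binom i2,\binom{n-i+1}2\big)$, $1\le i\le n$, where $\gamma=2\sqrt6/(n\sqrt{n^2-1})$.*

Lam [La, Theorem 2 and Section 5] proved that the direction in (a) exists, that it determines the shape in (b), and that it is a positive multiple of
$$v=n\sum_{i<j}E_{j,i}\,(e_i-e_j). \tag{1}$$
His conjecture was that $v_k$ is proportional to $n+1-2k$.

### Previous proofs

The proof in [AL] starts from the multiline-queue theorem of Ferrari and Martin [FM]. It encodes two-row queues with prescribed first columns as semistandard tableaux and counts these with the hook-content formula.

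Pahuja [Pa] extended Theorem 1 to the partially asymmetric process by a weighted count of two-row queues, using rotations, column deletions and binomial sums. Ayyer and Martin [AM] obtained an inhomogeneous version in terms of Schur polynomials, also from two-row diagrams. In 2026, Bufetov and Pahuja [BP] extended the limit shape to the partially asymmetric case, deriving the particle velocities from the formulas of [Pa].

All proofs that I know first obtain the correlations by enumeration, and only then compute $v$.

### What is new

1. **The order of deduction is reversed** (Section 2). The vector $v$ is read off from the one-species process, which settles Lam's conjecture. A winding identity then gives $E_{j,i}=(v_i-v_j)/n^2$. No description of a multispecies stationary law is needed for either step.
2. **The value $1/n^2$ is obtained as an independence statement** (Section 3). This answers Problem 8.6 of [AL], which asks for a conceptual proof. Here we use the known two-species stationary law, and we include its short proof.

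Sections 2 and 3 prove Theorem 1 from first principles. Section 4 reproves Lam's reduction, so that Theorem 2 also depends only on basic facts about finite Markov chains. Section 5 gives two further consequences and is not needed for either theorem.

## 2. Lam's conjecture and the descents

The sorted word can be reached from every arrangement of a given multiset of letters. So the stationary law is unique, and hence rotation invariant. Sorting commutes with weakly increasing relabellings of the letters, so such relabellings preserve stationarity.

A cyclic word in two letters has as many ascents (ways in) as descents (ways out). Its stationary law is therefore uniform. Hence $L_k=\{x:w_x\le k\}$ is a uniform $k$-subset of the ring, and
$$\mathbb P(w_1>k\ge w_2)=\mathbb P(w_1\le k<w_2)=\frac{k(n-k)}{n(n-1)}. \tag{2}$$

**Velocities.** For $i<j$, particle $i$ overtakes particle $j$ at mean rate $nE_{j,i}$. So the coordinate $v_k$ of (1) is the mean leftward velocity of particle $k$. In $v_1+\dots+v_k$, the terms with $i<j\le k$ cancel, and (2) gives
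$$v_1+\dots+v_k=n\sum_{i\le k<j}E_{j,i}=\frac{k(n-k)}{n-1}.$$
Taking differences,
$$v_k=\frac{n+1-2k}{n-1}. \tag{3}$$
This is Lam's conjecture. The computation is the classical colouring argument for currents (cf. [DJLS, AM]).

**Winding.** Fix $i<j$. Let $D\in\{1,\dots,n-1\}$ be the distance from particle $j$ rightwards to particle $i$. At each jump, $D$ changes by the leftward displacement of $j$ minus that of $i$, with one exception. When $i$ overtakes $j$, $D$ goes from $1$ to $n-1$ rather than to $-1$, an excess of $n$.

In stationarity the mean drift of $D$ is zero, so
$$0=v_j-v_i+n\cdot nE_{j,i}.$$
By (3),
$$E_{j,i}=\frac{v_i-v_j}{n^2}=\frac{2(j-i)}{n^2(n-1)}.$$
This is the first formula of Theorem 1. ∎

## 3. The ascents

Let $A$ (arrivals) and $S$ (services) be subsets of the ring with $|A|<|S|$. The queue length evolves by
$$h_x=\max\big(h_{x-1}+\mathbf 1_A(x)-\mathbf 1_S(x),\,0\big).$$
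One turn around the ring sends an initial length $h$ to $\max(h+|A|-|S|,\,c)$, where $c\ge0$ does not depend on $h$. The only fixed point is $c$, so there is exactly one periodic solution. Using it, define a word $u=u(A,S)$:

- $u_x=3$ if $x\notin S$;
- $u_x=2$ if $x\in S\setminus A$ and $h_{x-1}=0$ (an *unused service*);
- $u_x=1$ otherwise (a *departure*).

Then $h_x-h_{x-1}=\mathbf 1_A(x)-\mathbf 1_{\{u_x=1\}}$. Summing over $x$ shows that $u$ has $|A|$ ones, and hence $|S|-|A|$ twos.

The next lemma is due to Derrida, Janowsky, Lebowitz and Speer [DJLS], and in this form to Angel [An] and Ferrari and Martin [FM]. Our proof is the telescoping argument of [DJLS], written in terms of queue lengths (cf. [EFM]).

**Lemma 3.** *Let $A$ and $S$ be independent uniform subsets of sizes $a<b$. Then the law of $u(A,S)$ is stationary. Consequently, $(\{x:u_x=1\},S)$ has the law of $(L_a,L_b)$.*

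*Proof.* For a cyclic word $u$ of any length that contains a $2$, let $W(u)$ be the number of pairs $(A,S)$ producing it. The word determines $S$, and choosing $A$ is equivalent to choosing $h$. So $W(u)$ is the number of periodic integer paths $h\ge0$ in which

- each $3$ is a step $0$ or $+1$;
- each $1$ is a step $0$ or $-1$;
- each $2$ is a step from height $0$ to height $0$.

It follows that
$$W(\cdots21\cdots)=W(\cdots32\cdots)=W(\cdots2\cdots),\qquad W(\cdots31\cdots)=W(\cdots1\cdots)+W(\cdots3\cdots). \tag{4}$$
Indeed, a $1$ just after a $2$, or a $3$ just before a $2$, must be a flat step at height $0$. For $31$, merge the two steps. The pairs $(0,0)$ and $(0,-1)$ become the two steps of a $1$, and the pairs $(+1,-1)$ and $(+1,0)$ become the two steps of a $3$. The erased middle height is automatically nonnegative.

Put $t_x=(2-u_x)\,W(u\text{ with letter }x\text{ deleted})$, read as $0$ when $u_x=2$. Under the weights $W$, the net flow into $u$ through the bond $(x,x+1)$ is

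- $W(u\text{ with }u_x,u_{x+1}\text{ swapped})$ if $u_x<u_{x+1}$;
- $-W(u)$ if $u_x>u_{x+1}$;
- $0$ if $u_x=u_{x+1}$.

By (4), it equals $t_x-t_{x+1}$ in every case. The sum around the ring is zero. ∎

**Lemma 4.** *For $0\le a<b\le n$, the events $\{w_n\le a\}$ and $\{w_1>b\}$ are independent.*

*Proof.* Fix $a$, let $b>a$ vary, and take $A,S,h,u$ as in Lemma 3. Run a second queue $h'$ through the sites $2,\dots,n$, starting from $h'_1=0$. Let $F$ be the event that this queue has a departure at $n$. The definition of $F$ involves neither site $1$ nor the number $b$.

We claim that $F=\{u_n=1\}$. Since $h'\le h$, the event $F$ implies $u_n=1$. Conversely, if $u_n=1$, then $u$ has a $2$ at some site $x\in\{1,\dots,n-1\}$. There $h'_x=h_x=0$, and the two queues agree from then on. This proves the claim. By Lemma 3, $\mathbb P(F)=\mathbb P(w_n\le a)=a/n$ for *every* $b>a$.

Let $p_m$ be the probability of $F$ when $S\setminus\{1\}$ is a uniform $m$-subset of $\{2,\dots,n\}$, independent of $A$. Conditioning on whether $1\in S$ gives
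$$\frac an=\frac bn\,p_{b-1}+\frac{n-b}n\,p_b\qquad(a<b\le n),$$
where the last term is absent for $b=n$. Taking $b=n,n-1,\dots,a+1$ in turn, we find
$$p_{n-1}=p_{n-2}=\dots=p_a=a/n.$$
So $F$ is independent of whether $1\in S$. By Lemma 3, this is the assertion. ∎

The last step is a finite instance of the idea behind Basu's theorem [Ba]: an event whose probability does not depend on the parameter is independent of a complete sufficient statistic.

**End of the proof of Theorem 1.** Lemma 4, rotation invariance and (2) give, for $0\le a\le b\le n$,
$$H(a,b):=\mathbb P(w_1\le a,\ w_2>b)=\frac{a(n-b)}{n^2}+\mathbf 1_{\{a=b\}}\frac{a(n-a)}{n^2(n-1)}.$$
For $i<j$,
$$E_{i,j}=H(i,j-1)-H(i-1,j-1)-H(i,j)+H(i-1,j).$$
The product term of $H$ contributes $1/n^2$. The diagonal term occurs only in $H(i,j-1)$, and only when $j=i+1$. This is the second formula of Theorem 1. ∎

## 4. The walk and the cores

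Theorem 2 already follows from (3) and the results of Lam quoted in Section 1, which are the ones used in [AL]. For completeness, here is a direct version of his reduction.

Start the TASEP from the identity. Lift the position of particle $k$ to $y_k(t)\in\mathbb Z$, with $y_k(0)=k$. The moves are
$$(y_i,y_j)\mapsto(y_i-1,\ y_j+1),\qquad\text{where }y_i\equiv y_j+1 \pmod n, \tag{5}$$
and such a move is allowed exactly when $i<j$. By the ergodic theorem for finite Markov chains, $-y(t)/t\to v$ almost surely.

**Proof of Theorem 2(a).** Use the coordinates $y=-nz$. The hyperplanes become $y_i-y_j\in n\mathbb Z$, the chamber becomes $y_1<\dots<y_n$, and the initial alcove has centre $(1,\dots,n)$. Every alcove centre is an integer vector with distinct residues modulo $n$. The walls of the alcove correspond to the $n$ pairs with $y_i\equiv y_j+1$, and reflection in such a wall is the move (5).

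Suppose the alcove lies in the chamber.

- If $i<j$, the move takes $y_j-y_i$ from $mn-1$ to $mn+1$ for some $m\ge1$. It crosses a new hyperplane and stays in the chamber.
- If $i>j$, the move takes $y_i-y_j$ from $mn+1$ to $mn-1$ for some $m\ge0$. It either recrosses a hyperplane or leaves the chamber.

So the walk is the jump chain of $y(t)$, and $z=-y/n$ has limiting direction $v/|v|$. Now use (3) and $\sum_k(n+1-2k)^2=2\binom{n+1}3$. ∎

**Proof of Theorem 2(b).** Encode a partition $\lambda$ by $B=\{\lambda_r-r:r\ge1\}$. Read its boundary from bottom left to top right. The elements of $B$ index the vertical steps, and the other integers index the horizontal steps. Adding a box of content $c$ moves an element of $B$ from $c-1$ to a vacant position $c$.

The empty partition has
$$B=\bigcup_{k=1}^n\{-y_k,\,-y_k-n,\,-y_k-2n,\dots\}$$
with $y_k=k$. For any $B$ of this form, let $-y_i\equiv c-1$ and $-y_j\equiv c$ modulo $n$. Adding all addable boxes of residue $c$ performs (5) if $y_i<y_j$, and does nothing otherwise. By part (a), the order $y_1<\dots<y_n$ is preserved. So the growth process is $y(t)$ observed at the clock rings.

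All integers below $-y_n$ lie in $B$, and none above $-y_1$ does. Between $-y_{k+1}$ and $-y_k$, exactly $k$ of any $n$ consecutive integers lie in $B$. By (3), this stretch has length $2t/(n-1)+o(t)$ for every $k$.

The rescaled boundary therefore converges uniformly to a polygonal line whose successive (right, up) displacements are a common multiple of
$$(1,n-1),\ (2,n-2),\ \dots,\ (n-1,1).$$
Measured from the corner of the diagram, its vertices are proportional to $\big(\binom i2,\binom{n-i+1}2\big)$. These points enclose area
$$\sum_{i=1}^{n-1}\frac{i(n-i)^2}{2}=\frac{n^2(n^2-1)}{24}=\gamma^{-2}$$
with the axes, which gives the stated scaling. ∎

## 5. Two further consequences

**Partial asymmetry.** Suppose that ascents are also swapped, at rate $q\in[0,1)$. The sets $L_k$ remain uniform, and the net rate at which $i$ overtakes $j$ is $n(E_{j,i}-qE_{i,j})$. The argument of Section 2 gives
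$$v_k=\frac{(1-q)(n+1-2k)}{n-1},\qquad E_{j,i}-qE_{i,j}=\frac{2(1-q)(j-i)}{n^2(n-1)}\quad(i<j).$$
Up to orientation, these are the velocities and the current identity that [BP] derives from the formulas of [Pa].

**Longer patterns.** The argument of Lemma 4 also proves Conjecture 8.4 of [AL], which is a ring analogue of an independence property of the TASEP speed process [AAV]. I know of no earlier proof.

**Theorem 5.** *Let $i_1,\dots,i_r$ be distinct labels with maximum $a$. If $d\ge1$ and $a+d<k\le n$, then*
$$\mathbb P(w_1=i_1,\dots,w_r=i_r,\ w_{r+d}=k)=\frac1n\,\mathbb P(w_1=i_1,\dots,w_r=i_r).$$

The case $r=1$ is [AL, Corollary 5.2]. The case $d=1$ is their Conjecture 8.3. Iterating it gives their Conjecture 8.2: a pattern of length $r$ that increases by at least $2$ at each step has probability $n^{-r}$.

For this theorem only, we use the recursive step of the Ferrari–Martin theorem [FM]. Write $\operatorname{Dep}(A,S)$ for the set of departures of the periodic queue.

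> If $a<b$ and $S$ is a uniform $b$-subset independent of $w$, then $(\operatorname{Dep}(L_1,S),\dots,\operatorname{Dep}(L_a,S),S)$ has the law of $(L_1,\dots,L_a,L_b)$.

*Proof of Theorem 5.* Let $\pi$ be the probability of the pattern. Rotate so that it occupies $I=\{n-r+1,\dots,n\}$ and the extra site is $d$. Note that $d<n-a\le n-r$.

Let $G$ be the event that, for every $l\le a$, the periodic queue $(L_l,S)$ has departures in $I$ exactly where the pattern has a label at most $l$. By the quoted theorem, $\mathbb P(G)=\pi$. Let $F$ be the same event for the queues started empty just after site $d$.

We claim that $F=G$ whenever $b\ge a+d$. On either event, every site of $I$ is a departure of the periodic queue $(L_a,S)$. This queue has $b-a\ge d$ unused services, so it has one at a site $x$ with $d\le x\le n-r$. Queue lengths are monotone in the arrival set and in the initial length. Hence all the queues under consideration are empty at $x$, and each restarted queue agrees with its periodic version from then on. This proves the claim.

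Let $p_m$ be the probability of $F$ when $S\setminus\{1,\dots,d\}$ is a uniform $m$-subset of $\{d+1,\dots,n\}$. For each $b$ with $a+d\le b\le n$, the number $\pi$ is a weighted average of $p_{b-d},\dots,p_{\min(b,n-d)}$, with positive weight on $p_{b-d}$. Descending induction on $b$ gives $p_m=\pi$ for $a\le m\le n-d$.

So $G$ is independent of $S\cap\{1,\dots,d\}$. By the quoted theorem,
$$\mathbb P(\text{the pattern occupies }I,\ w_d\le b)=\pi\,\frac bn\qquad(a+d\le b\le n).$$
Subtract the case $b=k-1$ from the case $b=k$. ∎
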